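\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\bfx{{\bf x}}
\def\bfa{{\bf a}}

\begin{document}

\title[On repetitions in the binary representation of powers of $3$]
{On repetitions in the binary representation \\ of powers of $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11A63, 11J87}
\keywords{Digital problems, factor complexity, Subspace Theorem}

\begin{abstract}
We give a short proof, from the Subspace Theorem alone, of Bugeaud's theorem
on the complexity of the digits of powers of $3$ and of other integers with
prescribed prime divisors.
\end{abstract}

\maketitle

\section{Introduction and results} \label{sec1}

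This note is concerned with the question:

\medskip
{\it How repetitive can the binary digits of a large power of $3$ be?}
\medskip

The first results dealt with the digit $0$. By work of Senge and Straus
\cite{SS73}, only finitely many powers of $3$ have a given number of nonzero
binary digits. Stewart \cite{Ste80} made this effective by means of linear
forms in logarithms, and Bugeaud and Kaneko \cite{BuKa18} obtained effective
bounds for integers whose prime divisors lie in a fixed finite set. More
recently, Stephan \cite{St26a} showed that, for fixed $\ell$ and large $m$, at
least $\ell+1$ different blocks of $\ell$ digits appear in $3^m$. Bugeaud
\cite{Bu26} treated blocks whose length is proportional to the total number of
digits. Our purpose is to simplify his proof.

Given an integer $b \ge 2$, the base-$b$ representation of a positive integer
$x$ is the word $a_0 \ldots a_n$ over $\{0, \ldots, b-1\}$ determined by
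$$
x = a_0 b^n + \ldots + a_{n-1} b + a_n, \qquad a_0 \ge 1.
$$
A factor of a word $\bfa$ is a block of consecutive letters of $\bfa$, and
$p(\ell, \bfa)$ counts the different factors of length $\ell$. An infinite word
with exactly $\ell+1$ factors of each length $\ell$ is called Sturmian, and so
are its factors.

The simplest case of the results of \cite{Bu26} reads as follows.

\begin{theorem}[Bugeaud] \label{three}
Only finitely many powers of $3$ have a Sturmian binary representation.
\end{theorem}

It is obtained by choosing $b = C = 2$ and $S = \{3\}$ in the main theorem
\cite[Theorem 1.2]{Bu26}, which we prove in full generality.

\begin{theorem}[Bugeaud] \label{main}
Fix an integer $b \ge 2$ and a real number $C \ge 2$. Denote by
$x_1 < x_2 < \ldots$ the positive integers $x$, with base-$b$ representation
$a_0 \ldots a_n$, such that
\begin{enumerate}
\item[(i)] $a_0 \ldots a_n$ is a prefix of an infinite word $\bfa$ over
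$\{0, \ldots, b-1\}$, which may depend on $x$, with
$p(\ell, \bfa) \le C \ell$ for every $\ell \ge 1$;
\item[(ii)] $x$ is not a multiple of $b^{\lfloor n/(C+2) \rfloor}$.
\end{enumerate}
For any finite set $S$ of primes, only finitely many $x_m$ have all their prime
divisors in $S$. Hence the largest prime divisor of $x_m$ tends to infinity.
\end{theorem}

Write $[x]_S$ for the $S$-part of $x$, that is, its largest divisor with no
prime factor outside $S$. Our argument shows that $[x_m]_S < x_m^{1-\delta}$
for every fixed $\delta < 1/(2C+4)$ and all large $m$; the existence of a
positive $\delta$ with this property is noted in \cite{Bu26}. A few more lines
give \cite[Theorem 1.4]{Bu26}, without the results of \cite{BuEv17,BuKim19} to
which the original proof appeals.

\begin{theorem}[Bugeaud] \label{sturm}
Fix an integer $b \ge 2$, a finite set $S$ of primes, and $\eps > 0$. Then
$[x]_S < x^{3/4+\eps}$ for all but finitely many positive integers $x$ whose
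base-$b$ representation is Sturmian and has at least two nonzero digits.
\end{theorem}

We keep the strategy of \cite{Bu26}, which goes back to Adamczewski, Bugeaud
and Luca \cite{AdBuLu04,AdBu07}: a repeated factor produces an integer triple,
to which the $p$-adic Subspace Theorem is applied. Most of the proof in
\cite{Bu26} is spent on two steps, one before and one after this application.
We avoid both.

The first step is combinatorial. One selects an extremal repetition, describes
it as a fractional power, and regroups its periods, with a case distinction,
to obtain a long period. This is the customary way of dealing with overlapping
occurrences; see \cite[Lemma 3.4]{Bi08}. We take an arbitrary repetition and
retain only that two numbers are close modulo $1$. One multiplication by an
integer then does the work of the regrouping, and the structure of the word is
never examined.

The second step is the study of the exceptional planes. The triples of
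\cite{Bu26} lie close to a fixed plane, so one has to determine the
coefficients of an exceptional plane and then treat the resulting equation. We
take a small nonzero residue as third coordinate. The three coordinates then
have different orders of magnitude, so no plane contains infinitely many
triples. Up to this change of variables, our linear forms are those of
\cite{Bu26}.

Reading a repetition as closeness modulo $1$ is a familiar idea. Stephan
\cite{St26b} uses it, together with the nonvanishing of the remainder, for the
sequence $((3/2)^n)_{n \ge 0}$. He handles occurrences at bounded distance by a
separate appeal to Ridout's theorem, which is not needed here.

\section{Proofs of Theorems \ref{main} and \ref{sturm}} \label{sec2}

\subsection{Auxiliary result}
The only outside result used for Theorem \ref{main} is Schlickewei's $p$-adic
extension \cite{Schl77} of the Schmidt Subspace Theorem; see also
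\cite[Theorem 2.3]{Bi08}. We need it in three variables. Let $|\cdot|_\infty$
be the ordinary absolute value and $|\cdot|_p$ the $p$-adic one, with
$|p|_p = 1/p$. For $\bfx$ in $\Z^3$, let $H(\bfx)$ be the largest ordinary
absolute value of its coordinates.

\begin{theorem} \label{SST}
Fix a finite set $S$ of primes and $\eta > 0$. For each $v$ in
$S \cup \{\infty\}$, take three linearly independent linear forms
$L_{1,v}, L_{2,v}, L_{3,v}$ in $\Z[X_1, X_2, X_3]$. Then finitely many proper
linear subspaces of $\Q^3$ cover the set of nonzero $\bfx$ in $\Z^3$ with
\begin{equation} \label{sub}
\prod_{v \in S \cup \{\infty\}} \ \prod_{i=1}^3 \, |L_{i,v}(\bfx)|_v
\le H(\bfx)^{-\eta}.
\end{equation}
\end{theorem}

\subsection{A step common to both proofs}
We write $\|\cdot\|$ for the distance to the nearest integer. Two occurrences
of a factor are allowed to overlap.

\begin{proposition} \label{rep}
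Fix an integer $b \ge 2$, a finite set $S$ of primes, and $\eps$ in $(0,1)$.
Let $x$ be sufficiently large in terms of $b$, $S$ and $\eps$. If a factor of
length $\ell \ge 1$ occurs twice in the base-$b$ representation of $x$, and
$b^{\ell+1} \nmid x$, then
$$
[x]_S < x^{1+\eps} \, b^{-\ell/2}.
$$
\end{proposition}

\begin{proof}
Enlarging $S$ cannot decrease $[x]_S$, so we may assume that $S$ contains the
prime divisors of $b$. Suppose that there are infinitely many counterexamples
$x$, each with its own $\ell$. With $z = x/[x]_S \ge 1$, they satisfy
$b^{-\ell} \le z^{-2} x^{-2\eps}$.

Let the two occurrences in $a_0 \ldots a_n$ begin at $a_r$ and $a_{r+s}$, where
$s \ge 1$, and put $q = b^{n+1-r}$. Since $r+s+\ell \le n+1$, we have
$b^s \le x$ and $b^{\ell+1} \le q \le bx$; in particular, $q \nmid x$. The
numbers $x/q$ and $b^s x/q$ have the same first $\ell$ digits after the point,
so
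$$
\| (b^s - 1) x/q \| < b^{-\ell} \le z^{-2} x^{-2\eps}.
$$
Let $t$ be the least multiple of $s$ with $b^t > x^\eps$. Multiplying by the
positive integer $(b^t - 1)/(b^s - 1) < 2 b^{t-s} \le 2 x^\eps$, we get
$\| (b^t - 1) x/q \| < 2 z^{-2} x^{-\eps}$. Thus there is an integer $g$ with
\begin{equation} \label{cong}
(b^t - 1) x \equiv g \pmod q, \qquad |g| < 2 q z^{-2} x^{-\eps}.
\end{equation}
Moreover $g \ne 0$, because $q$ is coprime to $b^t - 1$ and does not divide $x$.

We apply Theorem \ref{SST} to the triples
$$
\bfx = (b^t x, \, x, \, g),
$$
with the forms $X_1, X_2, X_3$ at $\infty$ and $X_1, X_2, X_1 - X_2 - X_3$ at
every $p$ in $S$. Each of $X_1$ and $X_2$ contributes exactly $z$ to the left
side of \eqref{sub}. By \eqref{cong}, that side is therefore
$$
z^2 \, |g| \prod_{p \in S} |(b^t - 1) x - g|_p \le \frac{z^2 |g|}{q}
< 2 x^{-\eps}.
$$
Note that $|g| < 2 b x^{1-\eps}$ and $b^t \le b^s x^\eps \le x^2$. For large
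$x$ we thus have $H(\bfx) = b^t x \le x^3$, and \eqref{sub} holds with
$\eta = \eps/4$. Hence there are rational numbers $A, B, D$, not all zero, such
that
$$
A b^t x + B x + D g = 0
$$
for infinitely many of our $x$. As $x$ tends to infinity, $b^t \to \infty$ and
$g/x \to 0$. Dividing by $b^t x$ gives $A = 0$. Dividing by $x$ then gives
$B = 0$. Finally $D = 0$, since $g \ne 0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $x = x_m$ and $\ell = \lfloor n/(C+2) \rfloor$. By (ii), we have
$\ell \ge 1$ and $b^{\ell+1} \nmid x$. A factor of length $\ell$ can begin at
$n + 2 - \ell > C \ell$ places in $a_0 \ldots a_n$, so by (i) some factor of
this length occurs twice. Since $x < b^{n+1} < b^{(C+2)(\ell+2)}$, Proposition
\ref{rep} gives
$$
[x]_S < b \, x^{1 + \eps - 1/(2C+4)}
$$
for any fixed $\eps$ in $(0,1)$ and all large $m$. With $\eps < 1/(2C+4)$, the
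right side is eventually less than $x$, so $x$ has a prime divisor outside $S$.
For the last assertion, take for $S$ the set of primes below an arbitrary
bound. \qed

\subsection{Proof of Theorem \ref{sturm}}
A Sturmian word uses at most two letters and is balanced: in two factors of the
same length, the numbers of occurrences of a letter differ by at most $1$; see
\cite{MoHe40} or \cite[Theorem 2.1.5]{Lo02}.

We may assume that $\eps < 1$ and $n \ge 2$. Put $\ell = \lfloor n/2 \rfloor$.
As $n + 2 - \ell > \ell + 1$, some factor of length $\ell$ occurs twice in
$a_0 \ldots a_n$. Suppose that $b^{\ell+1}$ divides $x$. Then $a_0 \ldots a_n$
ends with $0^{\ell+1}$ and, having two nonzero digits, begins with
$a_0 0^k a_0$ for some $k \ge 0$. These two factors are disjoint, so
$k + 2 \le n - \ell \le \ell + 1$. Thus $a_0 0^k a_0$ and $0^{k+2}$ both occur,
which contradicts balance. Hence $b^{\ell+1} \nmid x$. Since
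$x < b^{2\ell+2}$, Proposition \ref{rep} with $\eps/2$ in place of $\eps$ gives
$$
[x]_S < b^{1/2} x^{3/4 + \eps/2} < x^{3/4+\eps}
$$
for all large $x$. \qed

\section{Concluding remarks} \label{sec3}

Condition (i) was used for the single length $\lfloor n/(C+2) \rfloor$, and
only for the finite word $a_0 \ldots a_n$. As for the opening question,
Proposition \ref{rep} shows that the longest factor occurring twice in the
binary representation of $3^m$ has length $o(m)$. This can also be read off
from the proof in \cite{Bu26}.

\medskip

We have simplified the deduction from the Subspace Theorem but have not removed
that theorem, so the results remain ineffective. Some Diophantine input is to
be expected. An infinite word with at most $k$ nonzero letters has at most
$k\ell + 1$ factors of length $\ell$, so Theorem \ref{main} contains the result
of Senge and Straus recalled in Section \ref{sec1}.

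\end{document}
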